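\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cal}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{On the strata of the Weierstrass flag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every sufficiently large $g$, the Weierstrass flag of the
moduli space of complex curves of genus $g$ has a stratum which is not
quasi-affine. This stratum contains a surface on which all of its holomorphic
and plurisubharmonic functions are constant, and it contains curves whose
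degree on the boundary of moduli space is arbitrarily small compared to
their Hodge degree. Whether a stratum can contain a complete curve is not
decided here.
\end{abstract}

\maketitle

\section{Introduction}

Let ${\cal M}_g$ be the coarse moduli space of smooth complex projective
curves of genus $g\geq 3$. For $2\leq n\leq g$, the curves $C$ which have a
point $z$ with $h^0(C,nz)\geq 2$ form a closed subvariety ${\cal W}_{n,g}$ of
${\cal M}_g$. By work of Arbarello \cite{A74}, it is irreducible of dimension
$2g-3+n$. The chain
\[{\cal W}_{2,g}\subset {\cal W}_{3,g}\subset\dots\subset{\cal W}_{g,g}={\cal M}_g\]
is the \emph{Weierstrass flag}. Its \emph{strata} are the sets
${\cal W}^*_{n,g}={\cal W}_{n,g}-{\cal W}_{n-1,g}$, where
${\cal W}_{1,g}=\emptyset$. The following problem goes back to \cite{A74}
and is recorded as open in \cite{AM12}.

\begin{question}
Can a stratum ${\cal W}^*_{n,g}$ contain a complete curve?
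\end{question}

A negative answer would bound the dimension of a complete subvariety of
${\cal M}_g$ by $g-2$. Diaz \cite{D84} obtained this bound from a different
flag, defined by functions with two distinguished fibers. In Looijenga's
version of the argument \cite{L95}, the strata contain no complete curves
because they are quasi-affine. Krichever \cite{Kr12} later proved that a
complete subvariety of dimension $g-n$ meets ${\cal W}_{n,g}$, without
deciding the question.

The hyperelliptic stratum is affine, and so is the top stratum \cite{F01}.
Arbarello and Mondello \cite{AM12} showed that the strata are almost never
affine. They realize a stratum as an open subset of a smooth variety whose
complement is not purely divisorial. The punctured plane $\C^2-\{0\}$ fails
to be affine for the same reason. Thus their result leaves open the
possibility that the strata are quasi-affine, which would be enough to
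answer the question.

We rule out this possibility, together with the other standard positivity
criteria for the absence of complete curves. Call a smooth quasi-projective
surface \emph{concave} if it has a smooth projective compactification with a
nef and big divisor which has degree zero on every boundary curve. We say
that a variety \emph{contains a concave surface} if it receives a morphism
with two-dimensional image from a concave surface. Let $\lambda$ be the
Hodge class and $\delta$ the boundary class on $\overline{\cal M}_g$, and put
$\kappa_1=12\lambda-\delta$.

\begin{theo}\label{prime}
Let $p\geq 13$ be a prime, let $N\geq 2p-3$ be an integer not divisible by
$p$, and let $g=N(p-1)/2$. Then the stratum ${\cal V}={\cal W}^*_{p,g}$
contains a concave surface. In particular, the following holds.
\begin{enumerate}
\item There is a locally closed algebraic surface in ${\cal V}$ on which
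every holomorphic function and every plurisubharmonic function on ${\cal V}$
is constant. Hence ${\cal V}$ is not quasi-affine.
\item The class $\kappa_1$ is nonzero in $H^2({\cal V},\Q)$.
\item For every $\epsilon>0$ there is an irreducible projective curve
$B\subset\overline{\cal M}_g$ whose general point lies in ${\cal V}$ and
which satisfies $\delta\cdot B<\epsilon\,\lambda\cdot B$.
\end{enumerate}
\end{theo}

The first example is ${\cal W}^*_{13,138}$. By passing to branched covers we
remove the congruence condition on the genus.

\begin{theo}\label{allgenera}
For every sufficiently large $g$ there is a number $n=O(\sqrt g)$ such that
${\cal V}={\cal W}^*_{n,g}$ contains a concave surface, and hence has
properties (1)--(3) of Theorem \ref{prime}. In particular, for large $g$ the
Weierstrass flag is not a stratification of ${\cal M}_g$ into quasi-affine
varieties.
\end{theo}

These theorems fall short of answering the question. They show that a
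negative answer cannot be obtained from quasi-affineness, from a strictly
plurisubharmonic function, from the vanishing of $\kappa_1$, or from a slope
inequality $\delta\geq c\lambda$ with $c>0$. But our surfaces do not produce
complete curves. We prove this in Proposition \ref{nocurve} and Remark
\ref{limit}, where the obstruction turns out to be a residue.

The curves in Theorem \ref{prime} are built from dihedral covers of the line
of degree $p$ with five branch points. Dihedral covers and Chebyshev
polynomials are familiar from the constructions of Jacobians with real
multiplication in \cite{M91,TTV91,E01}. We use two properties of these
covers. First, most collisions of two finite branch points leave the curve
smooth, and for $p\geq 13$ the remaining degenerations form a negative
definite configuration. Second, a pull-back by a Chebyshev polynomial of
degree prime to $p$ creates no new degenerations. It preserves the degree of
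the pencil and makes the genus as large as we wish, so that the pencil
becomes minimal.

Section \ref{concave} collects the properties of concave surfaces which we
need. In Section \ref{modular} we exhibit a concave open subset of an
elliptic modular surface. Section \ref{dihedral} constructs a family of
curves over it and proves Theorem \ref{prime}. Theorem \ref{allgenera} is
deduced in Section \ref{covers}.

\section{Concave surfaces}\label{concave}

This section reduces properties (1)--(3) to a computation of intersection
numbers. The arguments are standard in the theory of surfaces. All surfaces
are irreducible.

\begin{definition}
A smooth surface $U$ is \emph{concave} if it is a Zariski open subset of a
smooth projective surface $\overline U$ which carries a nef $\Q$-divisor $L$
with $L^2>0$ and $L\cdot E=0$ for every irreducible curve
$E\subset\overline U-U$.
\end{definition}

The set $\overline U-U$ may have isolated points.

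\begin{lemma}\label{criterion}
Let $U$ be a Zariski open subset of a smooth projective surface
$\overline U$, and let $E_1,\dots,E_r$ be the irreducible curves in
$\overline U-U$. Suppose that $D=\sum d_iE_i$ satisfies $d_i>0$ and
$D\cdot E_i<0$ for all $i$. Then $U$ is concave.
\end{lemma}
\begin{proof}
For real numbers $c_i$ we have
\[\Bigl(\sum_i c_id_iE_i\Bigr)^2=\sum_ic_i^2d_i\,D\cdot E_i
-\sum_{i<j}(c_i-c_j)^2d_id_j\,E_i\cdot E_j.\]
So the matrix $(E_i\cdot E_j)$ is negative definite. Let $A$ be ample. Then
there are effective $\Q$-divisors $G_+,G_-$ supported on the $E_i$, without
common components, such that $L=A+G_+-G_-$ is orthogonal to all $E_i$. The
equation
\[0=L\cdot G_-=A\cdot G_-+G_+\cdot G_--G_-^2\]
forces $G_-=0$. Hence $L$ has positive degree on every irreducible curve
other than the $E_i$. Thus $L$ is nef, and $L^2=L\cdot A>0$.
\end{proof}

\begin{lemma}\label{pullback}
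Let $U'\to U$ be a proper surjective morphism of smooth quasi-projective
surfaces. If $U$ is concave, then so is $U'$.
\end{lemma}
\begin{proof}
Extend the map to a morphism $\overline{U'}\to\overline U$ of smooth
projective surfaces. By properness, $U'$ is the full preimage of $U$. The
pull-back of $L$ has the required properties by the projection formula.
\end{proof}

\begin{proposition}\label{consequences}
A locally closed subvariety ${\cal V}\subset{\cal M}_g$ which contains a
concave surface has properties (1)--(3) of Theorem \ref{prime}.
\end{proposition}
\begin{proof}
Let $F:U\to{\cal V}$ have two-dimensional image, with $U$ concave. After
blowing up points outside $U$ and pulling back $L$, we may assume that $F$
extends to a morphism $\overline U\to\overline{\cal M}_g$ and that
$\overline U-U$ is a union of curves $E_i$.

By the Hodge index theorem, the matrix $(E_i\cdot E_j)$ is negative definite.
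Grauert's criterion \cite{G62} then identifies $U$ with the complement of a
finite set in a compact connected normal complex surface. A plurisubharmonic
function on a normal complex space extends across an analytic subset of
codimension two \cite{GR56}. By the maximum principle, every
plurisubharmonic function on $U$ is constant. This applies to the real and
imaginary parts of holomorphic functions as well. Since $F(U)$ is
constructible, it contains a locally closed surface, and (1) follows.

The class $\kappa_1$ is ample on $\overline{\cal M}_g$ \cite{CH88}. So
$F^*\kappa_1$ is nef with positive square, and the Hodge index theorem gives
$L\cdot F^*\kappa_1>0$. The kernel of $H^2(\overline U,\Q)\to H^2(U,\Q)$ is
spanned by the classes of the $E_i$, which are orthogonal to $L$. Hence
$F^*\kappa_1$ is not in this kernel. This proves (2).

The divisor $F^*\delta$ is supported on the $E_i$. Therefore
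$L\cdot F^*\delta=0$ and $12\,L\cdot F^*\lambda=L\cdot F^*\kappa_1>0$. Let $A$
be ample. For a small rational number $r>0$, the ample class $L+rA$ satisfies
\[0\leq (L+rA)\cdot F^*\delta<\epsilon\,(L+rA)\cdot F^*\lambda.\]
The image of a general member of a very ample multiple of $L+rA$ is a curve
as in (3).
\end{proof}

\section{An open subset of the elliptic modular surface}\label{modular}

Here we construct the parameter space of our family. From now on $p\geq 13$
is a prime and $M=2p$.

Let $S\to X(M)$ be the elliptic modular surface of level $M$. It is the
smooth, relatively minimal compactification of the universal elliptic curve
with full level $M$ structure. Let $c$ be the number of cusps of $X(M)$. We
use the following facts, see \cite{Sh72}.

The $M$-torsion points form $M^2$ disjoint sections, indexed by $(\Z/M)^2$.
The group ${\rm SL}_2(\Z/M)$ acts on $S\to X(M)$ and permutes these sections
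linearly. The singular fibers lie over the cusps, and each is a cycle of $M$
rational curves $\Theta_j$ $(j\in\Z/M)$ of self-intersection $-2$.
Consequently, every section has self-intersection
$-\chi({\cal O}_S)=-cM/12=-cp/6$.

Near a cusp there is a coordinate $s$ on $X(M)$ such that the fiber over
$s\neq 0$ is $\C^*/q^{\Z}$, with $q=s^M$. For $0\leq j<M$, the map
\begin{equation}\label{chart}
(s,\xi)\longmapsto \xi s^j\in\C^*/q^{\Z}\qquad(\xi\in\C^*)
\end{equation}
extends to $s=0$ and gives local coordinates on $S$ along $\Theta_j$, away
from the two nodes of the fiber which lie on $\Theta_j$. The torsion sections
which meet $\Theta_j$ are given there by $\xi^M=1$.

Call the components $\Theta_0$ and $\Theta_p$ of the singular fibers
\emph{bad}. Define $U\subset S$ to be the complement of the $M^2$ torsion
sections, the bad components, and the nodes of the singular fibers. Let
$U^\circ\subset U$ be the complement of the singular fibers. A point of
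$U^\circ$ consists of an elliptic curve $E$ with level structure and a point
$Q\in E$ with $2pQ\neq0$.

\begin{proposition}\label{Uconcave}
The surface $U$ is concave.
\end{proposition}
\begin{proof}
Let $\Theta$ be the sum of all bad components; they are pairwise disjoint.
Let $R$ be the sum of the four $2$-torsion sections, and let $R'$ be the sum
of the other $M$-torsion sections. By (\ref{chart}), a bad component meets
two components of $R$ and $2p-2$ components of $R'$, all transversely.

At a given cusp, the map $(\Z/M)^2\to\Z/M$ which records the component met by
a section is a surjective homomorphism. Its reduction modulo $p$ has a line
in $(\Z/p)^2$ as its kernel. A section meets a bad component over this cusp
if and only if its class modulo $p$ lies on this line. The group
${\rm SL}_2(\Z/M)$ is transitive on the $p+1$ lines, so each line belongs to
exactly $c/(p+1)$ cusps. Hence $\Theta$ has degree $c$ on each component of
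$R$ and degree $c/(p+1)$ on each component of $R'$.

Now put
\[D=\Theta+\frac12R+\frac1{2(p+1)}R'.\]
The degrees of $D$ on a component of $\Theta$, of $R$ and of $R'$ are
\[-2+1+\frac{p-1}{p+1},\qquad c\Bigl(1-\frac p{12}\Bigr),\qquad
\frac c{p+1}\Bigl(1-\frac p{12}\Bigr),\]
respectively. All three are negative because $p\geq13$, and Lemma
\ref{criterion} applies.
\end{proof}

We shall use the standard functions
\[P(w)=\sum_{n\in\Z}\frac{q^nw}{(1-q^nw)^2},\qquad
\vartheta(w)=(1-w)\prod_{n\geq1}(1-q^nw)(1-q^n/w)\]
on $\C^*$, see Chapters I and V of \cite{Si94}. The function $P$ is the
quotient map of $\C^*/q^\Z$ by inversion. For $q=e^{2\pi i\tau}$ and
$w=e^{2\pi iv}$, the Weierstrass function of the lattice $\Z+\tau\Z$ is
\begin{equation}\label{wp}
\wp(v;\tau)=(2\pi i)^2\Bigl(P(w)+\frac1{12}
-2\sum_{n\geq1}\frac{q^n}{(1-q^n)^2}\Bigr).
\end{equation}
The zeros of $\vartheta$ are the points of $q^\Z$, they are simple, and
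$\vartheta(qw)=-w^{-1}\vartheta(w)$.

The next statement is not needed for the theorems, but it marks the limit of
the construction. It resembles Keel's examples of nef and big line bundles
which are not semiample in characteristic zero \cite{Ke99}.

\begin{proposition}\label{nocurve}
The surface $U$ contains no complete curve.
\end{proposition}
\begin{proof}
Since $\wp$ has weight two and $U$ misses the zero section,
$\omega=\wp(v;\tau)\,d\tau$ is a well defined holomorphic one-form on
$U^\circ$. In the coordinates (\ref{chart}) with $0<j<M$, the function
$P(\xi s^j)$ is holomorphic and vanishes for $s=0$. By (\ref{wp}),
\[\omega=2\pi i\,M\Bigl(\frac1{12}+O(s)\Bigr)\frac{ds}s.\]
Let $B$ be the normalization of an irreducible complete curve in $U$. The
fibers of $U\to X(M)$ are affine, so $B$ surjects onto $X(M)$. The pull-back
of $\omega$ to $B$ has poles exactly over the cusps, and all of its residues
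are positive multiples of $2\pi i$. This contradicts the residue theorem.
\end{proof}

\section{A family of dihedral pencils}\label{dihedral}

In this section we attach a curve to each point of $U^\circ$, show that it
stays smooth over $U$, and prove Theorem \ref{prime}. Fix an integer
$N\geq 2p-3$ which is not divisible by $p$, and put $g=N(p-1)/2$.

The dihedral group $D_p$ acts on $\Z/p$ by the maps $i\mapsto\pm i+b$. A
nontrivial element is either a $p$-cycle or a \emph{reflection}, which is a
product of $(p-1)/2$ disjoint transpositions.

\begin{definition}
A \emph{dihedral pencil} on a smooth connected pointed curve $(C,z)$ is a map
$u:C\to\PP^1$ of degree $p$ with $u^{-1}(\infty)=\{z\}$ whose monodromy group
is contained in $D_p$.
\end{definition}

\begin{lemma}\label{castelnuovo}
Let $u$ be a dihedral pencil on a curve $(C,z)$ of genus $g$. A rational
function of degree $d$ on $C$ with $2(d-1)<N$ belongs to $\C(u)$. In
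particular, $C\in{\cal W}^*_{p,g}$.
\end{lemma}
\begin{proof}
If $f\notin\C(u)$, then $\C(u,f)=\C(C)$ because $p$ is prime. Riemann's
inequality (Corollary 3.11.4 of \cite{St09}) gives $g\leq(p-1)(\deg f-1)$,
that is, $N\leq2(\deg f-1)$. This proves the first claim. Since $N>2(p-2)$,
there is no nonconstant function of degree less than $p$ on $C$. On the
other hand, $h^0(C,pz)\geq2$.
\end{proof}

Let $(E,Q)\in U^\circ$. Let $t:E\to\PP^1$ be a quotient map for the inversion
with $t(pQ)=\infty$. It is unique up to an affine transformation. Since $pQ$
is not a $2$-torsion point, the branch points $a_1,\dots,a_4$ of $t$ are
finite. They are ordered by the level structure. By Abel's theorem there is
a unique function $\phi$ on $E$ with
\[{\rm div}(\phi)=[pQ]-[-pQ]+p[-Q]-p[Q],\qquad\phi(0)=1.\]
It satisfies $\phi(-e)=1/\phi(e)$ for $e\in E$. The smooth cyclic cover
$\tilde E\to E$ given by $y^p=\phi$ is branched exactly over $\pm pQ$. Its
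deck group and the involution $\iota:(e,y)\mapsto(-e,1/y)$ generate a group
$D_p$, with quotient the $t$-line. Put $C_1=\tilde E/\iota$. The cover
$C_1\to\PP^1$ has degree $p$. Its local monodromy is a $p$-cycle at $\infty$,
a reflection at each $a_i$, and trivial elsewhere.

Let $T_N$ be the Chebyshev polynomial, defined by $T_N(r+1/r)=r^N+r^{-N}$.
Its finite critical points are simple, and its finite critical values are
$\pm2$. The only unramified points over these values are $\pm2$. Define a
polynomial map from the $u$-line to the $t$-line by
\[T(u)=\frac{a_1+a_2}2+\frac{a_1-a_2}4\,T_N(u).\]
Its finite critical values are $a_1$ and $a_2$. Let $C$ be the normalized
pull-back of $C_1\to\PP^1$ by $T$. It comes with a map $u:C\to\PP^1$ of
degree $p$, and we write $h=T\circ u$.

The monodromy of $u$ at $\infty$ is the $N$-th power of a $p$-cycle, hence a
$p$-cycle. So $C$ is connected, there is a single point $z$ over $\infty$,
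and $u$ is a dihedral pencil. The finite branch points of $u$ are $\pm2$ and
the $2N$ points of $T^{-1}\{a_3,a_4\}$. The monodromy at each of them is a
reflection. Thus
\[2g(C)-2=-2p+(p-1)+(2N+2)\frac{p-1}2=N(p-1)-2,\]
and $C$ has genus $g$. The construction is algebraic, and the branch points
remain distinct over $U^\circ$. We obtain a family of smooth curves over
$U^\circ$.

\begin{lemma}\label{collision}
Let $b\in U-U^\circ$. Near $b$, the map $t$ can be chosen so that the $a_i$
extend to holomorphic functions which take exactly three distinct values at
$b$. There is a disk $\Delta\subset\C$ which contains the double value and
whose closure misses the other two, such that at all points of $U^\circ$
close to $b$, the monodromy of $C_1\to\PP^1$ along $\partial\Delta$ is a
$p$-cycle.
\end{lemma}
\begin{proof}
In the coordinates (\ref{chart}) we have $Q=\xi s^j$ and $b=(0,\xi_0)$, where
$p\nmid j$ and $\xi_0^{2p}\neq1$. Let $w$ be the multiplicative coordinate on
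$E=\C^*/q^\Z$, and put $w'=ws^{-pj}$. This change of coordinates is a
translation by a $2$-torsion point. In the coordinate $w'$, the inversion is
still $w'\mapsto1/w'$, the $2$-torsion points are $\pm1,\pm s^p$, and the
points $\pm pQ$ are $\xi^{\pm p}$. We may therefore take
\[t=\frac1{P(w')-P(\xi^p)}.\]
We have $P(1)=\infty$. The functions $P(-1)$, $P(\pm s^p)$ and $P(\xi^p)$ are
holomorphic near $b$, with values $-1/4$, $0$ and
$\beta=\xi_0^p/(1-\xi_0^p)^2$ at $b$. Since $\xi_0^p\neq\pm1$, the number
$\beta$ is finite and different from $0$ and $-1/4$. This proves the first
claim.

Choose $0<\epsilon<\min(1/4,|\beta|)$, and let $\Delta$ be the image of the
disk $\{|P|<\epsilon\}$ under $P\mapsto1/(P-\beta)$. Near $b$, the set
$t^{-1}(\Delta)\subset E$ is a double cover of a disk with two branch points.
So it is an annulus, and each of its boundary circles maps homeomorphically
onto $\partial\Delta$. It does not contain $\pm pQ$. It does contain the
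circle $\gamma=\{|w'|=|s|^p\}$, because $P$ tends to zero uniformly on
$\gamma$. As $\gamma$ is not contractible in $E$, it is a core curve of the
annulus.

Comparing divisors, and using the functional equation of $\vartheta$ to check
periodicity, we find
\[\phi={\rm const}\cdot\frac{\vartheta(w/Q^p)}{\vartheta(wQ^p)}
\Bigl(\frac{\vartheta(wQ)}{\vartheta(w/Q)}\Bigr)^p.\]
The last factor is a $p$-th power and does not affect the monodromy of
$\phi^{1/p}$ along $\gamma$. The first quotient is
\[\frac{\vartheta(w'\xi^{-p})}{\vartheta(q^jw'\xi^p)}
={\rm const}\cdot(w')^j\,\frac{\vartheta(w'\xi^{-p})}{\vartheta(w'\xi^p)}.\]
For small $s$ we have $|q|<|w'\xi^{\pm p}|<1$ on $\gamma$. In this range the
product defining $\vartheta$ has a single valued logarithm. So the quotient
has winding number $j$ along $\gamma$. Since $p\nmid j$, the monodromy of
$\tilde E\to E$ along $\gamma$ has order $p$. Hence so does the element of
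$D_p$ defined by $\partial\Delta$.
\end{proof}

\begin{lemma}\label{disks}
In the situation of Lemma \ref{collision}, the set $h^{-1}(\Delta)\subset C$
is a disjoint union of disks.
\end{lemma}
\begin{proof}
Since $T$ is a polynomial, each component $\Delta'$ of $T^{-1}(\Delta)$ is a
disk. Let $d$ be the degree of $\Delta'\to\Delta$. If $\Delta$ contains both
$a_1$ and $a_2$, then $d=N$. Otherwise $\Delta$ contains at most one critical
value of $T$, and $d\leq2$. In either case $p\nmid d$.

By the Riemann--Hurwitz formula, $\Delta'$ contains $d-1$ critical points of
$T$. They are simple and lie over the two points $a_i\in\Delta$. These two
points have $2d$ preimages in $\Delta'$, counted with multiplicity, so
exactly two of the preimages are unramified. Thus $u$ has exactly two branch
points in $\Delta'$, and both have a reflection as monodromy. The monodromy
of $u$ along $\partial\Delta'$ is the $d$-th power of a $p$-cycle, which is a
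$p$-cycle. Therefore $u^{-1}(\Delta')$ is connected. Its Euler characteristic
is $p-2\cdot\frac{p-1}2=1$, so it is a disk.
\end{proof}

The second marked point in the next proposition is only needed in Section
\ref{covers}.

\begin{proposition}\label{family}
There is a concave surface $U'$ and a morphism $U'\to{\cal M}_{g,2}$ with the
following properties.
\begin{enumerate}
\item For every $(C,z,x)$ in the image, $(C,z)$ has a dihedral pencil.
\item The image of $U'$ in ${\cal M}_g$ has dimension two.
\end{enumerate}
\end{proposition}
\begin{proof}
The choice of a point $x\in h^{-1}(a_3)$ defines a finite \'etale cover of
$U^\circ$. Let $U_1$ be a connected component of it. Choose a smooth
projective compactification of $U_1$ to which both the map to $S$ and the
moduli map $(C,z,x)$ to $\overline{\cal M}_{g,2}$ extend as morphisms. Let
$U'$ be the preimage of $U$ in this compactification. It is concave by
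Proposition \ref{Uconcave} and Lemma \ref{pullback}.

Let $b'\in U'-U_1$. It lies over a point $b\in U-U^\circ$. Choose a
holomorphic disk through $b'$ whose other points lie in $U_1$, and choose $t$
and $\Delta$ as in Lemma \ref{collision}. We compute the limit of $(C,z,x)$
along this disk with admissible covers \cite{HM82,ACV03}. The stable limit of
the line with its five marked points is obtained by pinching
$\partial\Delta$ to a node. After a finite base change, $h$ converges to an
admissible cover whose source is obtained by pinching each circle of
$h^{-1}(\partial\Delta)$ to a node.

By Lemma \ref{disks}, each component which comes from $h^{-1}(\Delta)$ is a
rational curve with a single node. It does not contain $z$, so it has at most
one marked point, and it is contracted in the stable model. What remains is
a smooth curve $C_0$, which covers the $t$-line and is branched only over
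$\infty$ and the three values $a_i(b)$. The limit of $z$ lies over $\infty$,
and the limit of $x$ lies over a finite point. So $b'$ is mapped to
${\cal M}_{g,2}$.

The monodromy representation of $C_0\to\PP^1$ is that of $h$, restricted to
the complement of $\Delta$. Hence $C_0$ is the normalized fiber product of
the two covers obtained in the same way from $C_1\to\PP^1$ and from $T$. The
first has monodromy in $D_p$, with a $p$-cycle at $\infty$. The second is
totally ramified of degree $N$ over $\infty$, and it has genus zero since
$T^{-1}(\Delta)$ is a union of disks. The projection of $C_0$ to the second
factor is a dihedral pencil. This proves (1).

For (2), normalize $t$ over $U^\circ$ by $a_1=2$ and $a_2=-2$. The pair
$(a_3,a_4)$ determines $(E,Q)$ up to finitely many choices. Now fix the
isomorphism class of $C$. By Lemma \ref{castelnuovo}, $z$ is a Weierstrass
point with first non-gap $p$. This leaves finitely many choices for $z$, and
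each determines $u$ up to an affine transformation. Since $\pm2$ are branch
points of $u$, there are finitely many choices for $u$. Finally,
$\{a_3,a_4\}$ is the image under $T_N$ of the other finite branch points of
$u$. So $U^\circ\to{\cal M}_g$ has finite fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
By Proposition \ref{family} and Lemma \ref{castelnuovo}, the concave surface
$U'$ maps to ${\cal W}^*_{p,g}$ with two-dimensional image. Properties
(1)--(3) follow from Proposition \ref{consequences}.
\end{proof}

\begin{remark}\label{limit}
By Proposition \ref{nocurve}, an irreducible complete curve in $U'$ lies over
a single point of $U$. The curves parameterized by it are then covers of the
line with fixed degree and fixed branch points. There are only finitely many
of these, so its image in ${\cal M}_{g,2}$ is a point. Consequently, neither
$U'$ nor the covers of $U'$ used below give a complete curve in moduli space.
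\end{remark}

\section{Strata in every large genus}\label{covers}

To prove Theorem \ref{allgenera} we take covers of the curves from
Proposition \ref{family}, branched over the two marked points. The
ramification over $x$ serves two purposes. It adjusts the genus, and it
prevents the appearance of a smaller pencil.

Let $k,\ell,N$ be integers with
\begin{equation}\label{conditions}
2p\leq\ell\leq k-2,\qquad k+\ell\text{ odd},\qquad N\geq2kp,\qquad p\nmid N.
\end{equation}
Put $g_0=N(p-1)/2$. Let $\sigma\in S_k$ be a product of two disjoint cycles of
lengths $p$ and $\ell-p+2$. The second length exceeds $p$, so $\sigma$ has
exactly one cycle of length $p$.

For $(C,z,x)\in{\cal M}_{g_0,2}$, call a cover $\pi:Z\to C$ of degree $k$
\emph{special} if its monodromy group is $S_k$ and its local monodromy is a
$k$-cycle at $z$, conjugate to $\sigma$ at $x$, and trivial elsewhere.
Special covers exist. Indeed, the product of a $k$-cycle and $\sigma$ is even
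because $k-1+\ell$ is even, and every even permutation is a commutator in
$S_k$ \cite{O51}. So one handle of $C$ suffices to satisfy the relation in
the fundamental group. On two further handles we send one generator to the
identity and the other to a transposition and a $k$-cycle, respectively,
chosen to generate $S_k$. The remaining generators are sent to the identity.
By the Riemann--Hurwitz formula, the genus $g$ of $Z$ is given by
\begin{equation}\label{genus}
2g-1=k\bigl(N(p-1)-1\bigr)+\ell.
\end{equation}

\begin{lemma}\label{special}
If $(C,z)$ has a dihedral pencil $u$ and $\pi:Z\to C$ is special, then
$Z\in{\cal W}^*_{kp,g}$.
\end{lemma}
\begin{proof}
The function $u\circ\pi$ has a single pole, of order $kp$. So it suffices to
exclude a nonconstant function $f$ on $Z$ of degree less than $kp$.

Consider the characteristic polynomial of such an $f$ over $\C(C)$. The poles
of its coefficients are bounded by the push-forward of the polar divisor of
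$f$, so the coefficients have degree less than $kp$. By Lemma
\ref{castelnuovo} and (\ref{conditions}), they belong to $\C(u)$. If
$f\in\C(C)$, then its trace is $kf$. Hence $f\in\C(u)$ and $\deg f\geq kp$,
which is a contradiction.

Thus $f\notin\C(C)$. Since $S_k$ is primitive, $f$ generates $\C(Z)$ over
$\C(C)$. Its minimal polynomial has coefficients in $\C(u)$, so $\pi$ is the
normalized pull-back by $u$ of a cover $Y\to\PP^1$ of degree $k$. Let
$\rho\in S_k$ be the local monodromy of $Y$ at the finite point $u(x)$. At a
point over $u(x)$ where $u$ has ramification index $e$, the local monodromy
of $\pi$ is conjugate to $\rho^e$.

If the monodromy of $u$ at $u(x)$ is a $p$-cycle, then $\sigma$ is conjugate
to $\rho^p$. The cycles of length $p$ of $\rho^p$ come from the cycles of
length $p^2$ of $\rho$, so their number is divisible by $p$. This contradicts
the choice of $\sigma$. Otherwise the fiber of $u$ through $x$ contains a
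second point, with ramification index at most two. The cover $\pi$ is
unbranched there, so $\rho^2=1$. Then $\sigma^2=1$, which is again a
contradiction.
\end{proof}

\begin{proposition}\label{composite}
If (\ref{conditions}) and (\ref{genus}) hold, then ${\cal W}^*_{kp,g}$
contains a concave surface.
\end{proposition}
\begin{proof}
The Hurwitz space of special covers is finite and surjective over
${\cal M}_{g_0,2}$, and it maps to ${\cal M}_g$. Pull it back to the surface
$U'$ of Proposition \ref{family}, choose an irreducible component which
dominates $U'$, and resolve its singularities. The resulting surface is
concave by Lemma \ref{pullback}, and it maps to ${\cal W}^*_{kp,g}$ by Lemma
\ref{special}. By the theorem of de Franchis and Severi, a given curve $Z$
covers only finitely many curves of genus $g_0$. So the image has dimension
two.
\end{proof}

It remains to solve (\ref{genus}) for a given genus.

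\begin{lemma}\label{arithmetic}
Fix $p$. For every sufficiently large $g$ there are integers $k,\ell,N$ which
satisfy (\ref{conditions}) and (\ref{genus}), with $k=O(\sqrt g)$.
\end{lemma}
\begin{proof}
Put $G=2g-1$ and $m=p(p-1)$, and let $K$ be the integral part of
$\sqrt{G/(3m+1/6)}$. As $g\to\infty$, the differences
\[\frac Gk-\frac G{k+1}=\frac G{k(k+1)}\qquad(K\leq k\leq K+8m)\]
tend uniformly to $3m+1/6$. So for large $g$ they all lie strictly between
$3m+1/8$ and $3m+1/4$. In this range of $k$, the points $G/k$ of the circle
$\mathbb{R}/m\Z$ move in one direction, in steps shorter than $1/4$, and they
make at least one full turn. Hence one of them lies in the arc
$(p-2+\frac13,\,p-2+\frac23)$.

For this $k$, write $G=kr+\ell$ with $0\leq\ell<k$. Then $r\equiv p-2$ modulo
$m$, and $k/3<\ell<2k/3$. The congruence means that $r=N(p-1)-1$ with
$N\equiv1$ modulo $p$, which gives (\ref{genus}) and $p\nmid N$. The bounds
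on $\ell$ give $2p\leq\ell\leq k-2$ for large $g$. Since $G$ and $r$ are odd,
so is $k+\ell$. Finally, $N(p-1)=r+1>G/k>3mk$, and therefore $N>3kp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allgenera}]
Take $p=13$, choose $k,\ell,N$ by Lemma \ref{arithmetic}, and put $n=13k$.
The theorem follows from Propositions \ref{composite} and
\ref{consequences}.
\end{proof}

\end{document}
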